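# Atypicality Is an Optimal Detector of Finite State Anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atypicality flags a sequence when a universal code describes it in fewer bits than the code for typical data. It has been argued informally that nothing detectable escapes such a test. We prove this in the minimax sense, with the exact constant, for finite state anomalies. Let fair bits be replaced by the output of an unknown $k$-state machine whose own code saves $\epsilon\le 1/2500$ bits per symbol. At false alarm probability $2^{-\tau}$, atypicality with Rissanen's code finds the anomaly from length $(1+o(1))(k\log k+\tau)/\epsilon$ on. Below this length, no test does better than guessing in the worst case. The order $k\log k$ persists for all $\epsilon<1/10$. For hidden Markov sources with $k$ states we show that the critical length is $k^{2-\Theta(\epsilon)}$, for detection and for compression alike.

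## I. Introduction

A machine with finitely many states whose output falls short of full entropy must eventually give itself away. How long can it pass for a fair coin? The answer is the length of the shortest anomaly that one can be sure to find without knowing what to look for.

Høst-Madsen, Sabeti and Walton [1] proposed to search for such anomalies by compression. They call data *atypical* if a universal code, with all its overhead counted, beats the code for typical data. Their general theory takes fair bits as typical and Rissanen's finite state code [2] as the alternative, and it mainly concerns chance discoveries. They also argue for a converse. An anomaly that can be seen at all is a form of structure, and a universal code exploits structure, so what is not atypical cannot be detected by any method. This converse is the main reason to prefer atypicality to other tests, and it is not proved in [1].

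There is good reason to doubt it. A universal code must pay for learning its model before it saves anything, while a test only has to notice that something is wrong. For large alphabets and for Markov chains with visible states, noticing takes about the square root of the data needed for learning.

We show that this advantage disappears when the machine is unknown.

- For $k$-state machines, the model cost $k\log k$ and the header $\tau$ are both unavoidable for *every* test, with constant one (Theorem 3). The cost of locating the anomaly in a long record is unavoidable too (Corollary 7).
- For hidden Markov sources, both detection and compression set in at length $k^{2-\Theta(\epsilon)}$ (Theorem 9). The upper bound is polynomially smaller than the number of parameters and rests on a new redundancy bound (Theorem 10).

The main construction is a machine that passes a register through random permutations and then prints it. We show that the correlation between two such machines decays geometrically unless their permutations almost coincide. Such a coincidence is as unlikely as guessing the whole machine.

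### A. Applications

**Random number generators.** A test that is to certify a generator against all $k$-state defects of a small size $\epsilon$ needs $k\log k/\epsilon$ bits, however the test is designed.

**Searching long records.** In a record of $T$ bits, the shortest finite state anomaly that can always be found has length $(k\log k+\log T)/\epsilon$. One scan attains this for all $k$ and $\epsilon$ without being told either.

**Compression.** Binary hidden Markov sources with $k$ states can be coded with vanishing redundancy per symbol exactly when the length is at least $k^{2-o(1)}$.

### B. Notation

Logarithms are to base 2, $[t]^+=\max(t,0)$, and $U(x^n)=2^{-n}$ is the law of fair bits. We write $\log^* j=\log j+O(\log\log(j+2))$ for the length of Rissanen's integer code [3], including the constant that makes $\sum_j 2^{-\log^* j}\le1$.

The all-ones column is $\mathbf 1$, and $J$ is the square matrix with equal entries and row sums one. The Frobenius norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

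Throughout, $k\to\infty$ with $\epsilon,\delta,\gamma$ fixed, and statements hold for all sufficiently large $k$. The length $n$ and the header $\tau\ge0$ may depend on $k$ in any way.

## II. Atypicality and Detectability

**Definition 1.** A *hidden Markov source* with $k$ states is a law
$$Q(x^n)=\mu M_{x_1}\cdots M_{x_n}\mathbf 1,$$
where $M_0,M_1$ are nonnegative $k\times k$ matrices, $M_0+M_1$ is stochastic, and $\mu$ is a probability vector. It is a *finite state machine* (FSM) source if the initial state is fixed and the next state is determined by the current state and the emitted bit. The two classes are denoted $\mathcal M_k$ and $\mathcal F_k$.

The typical law $P$ is $U$, except in Section III-E.

**Definition 2.** A source $Q$ *saves* $\log(Q(x^n)/P(x^n))$ bits on $x^n$. It is *$\epsilon$-anomalous at length $n$* if it saves at least $\epsilon n$ bits with $Q$-probability at least $0.9$. A class *hides rate $\epsilon$ at length $n$* if some prior on its $\epsilon$-anomalous members has an average $\bar Q$ within total variation $o(1)$ of $P$ on $\{0,1\}^n$.

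If a class hides a rate, then every test detects some $\epsilon$-anomalous member with probability at most its false alarm probability plus $o(1)$.

Let $C$ be a code length that satisfies Kraft's inequality for each $n$. As in [1], $x^n$ is *atypical* if
$$C(x^n)+\log^* n+\tau<-\log P(x^n).\tag{1}$$
Summing over sequences and lengths shows that, under $P$, the probability that any prefix is atypical is at most $2^{-\tau}$.

We use two codes. The first is Rissanen's [2], which is the one used in [1]. List the next-state functions in which every state is reachable, once each up to renaming of states and in order of increasing size. Let $n_i$ count the visits of the $j$th machine to state $i$, and $n_{0|i}$ the zeros emitted there. Then
$$C_F(x^n)=\min_j\Big\{\log^* j+\sum_i\log\binom{n_i}{n_{0|i}}+\sum_i\log(n_i+1)\Big\}.$$
The second is Shtarkov's code [4] for hidden Markov sources. With $R_k(n)=\log\sum_{x^n}\max_{Q\in\mathcal M_k}Q(x^n)$, it is
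$$C_M(x^n)=\min_k\Big\{\log^* k+R_k(n)-\log\max_{Q\in\mathcal M_k}Q(x^n)\Big\}.$$
Neither code depends on $k$ or $\epsilon$.

For lower bounds we use the second moment $Z(n)=\sum_{x^n}\bar Q(x^n)^2/U(x^n)$, which is nondecreasing in $n$. By Cauchy–Schwarz, a test with false alarm probability $\alpha$ fires under $\bar Q$ with probability at most
$$\alpha+\sqrt{\alpha\,(Z(n)-1)}.\tag{2}$$

### A. Alternative approaches

For a fixed model size and growing length, tests based on types or compression have long been studied and are known to be consistent or asymptotically optimal [5]–[8]. See [9] for recent sequential results. In that regime the model cost is negligible, so these results do not say whether it has to be paid.

When the model grows and its states are visible, it need not be paid. Uniformity on $k$ symbols can be tested with $O(\sqrt k)$ samples [10]. Symmetric Markov chains, with order $k^2$ parameters, can be tested in nearly $k$ steps [11], [12], and [13] extends this to some reversible chains.

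These examples also show why redundancy lower bounds such as [14] cannot give our result: a class can be hard to compress and easy to detect. The same holds for the theorem of Ishigami and Tani [15] that binary $k$-state automata have VC dimension $(1+o(1))k\log k$. That is the closest earlier appearance of our constant, but it concerns a chosen set of inputs and not the law of a single output stream.

Sources of the form "random input followed by a secret function of it" were used for computational lower bounds in [16], [17]. Correlations between random permutation automata were used for statistical query lower bounds in [18]. Our bounds hold for unlimited computation. The coincidence of detection and learning thresholds is an all-or-nothing phenomenon of the kind found for sparse regression in [19].

For hidden Markov sources the redundancy is $O(k^2\log n)$ [20]. Han, Jiang and Wu [21] give matching bounds for prediction, which for binary outputs apply once $n$ exceeds a large power of $k$. We know of no earlier determination of either critical length studied here.

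## III. Finite State Machines

**Theorem 3.** Fix $0<\epsilon\le1/2500$ and $0<\delta<1$.

(a) If $\epsilon n\ge(1+\delta)(k\log k+\tau)$, then every $x^n$ on which some source in $\mathcal F_k$ saves $\epsilon n$ bits is atypical for $C_F$. In particular, every $\epsilon$-anomalous source is detected with probability at least $0.9$.

(b) If $\epsilon n\le(1-\delta)(k\log k+\tau)$ and $n\ge(\log k/\epsilon)^2$, then there is a prior on the $\epsilon$-anomalous sources in $\mathcal F_k$ against which every test with false alarm probability at most $2^{-\tau}$ has detection probability at most $2^{-\tau}+o(1)$.

Part (a) is a standard count and holds for every $\epsilon>0$ and every typical law.

*Proof of (a).* Number the states of a machine with $h$ reachable states in breadth-first order. Of its $2h$ transitions, $h-1$ lead to a new state, and each of the others has at most $h$ possible targets. So there are at most $4^hh^{h+1}$ such machines, and every machine with at most $k$ states has $\log^*j\le k\log k+O(k)$.

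Binomial probabilities are at most one, so $\sum_i\log\binom{n_i}{n_{0|i}}\le-\log Q(x^n)$ for every source $Q$ on that machine. Concavity of the logarithm then gives
$$C_F(x^n)\le-\log Q(x^n)+k\log k+k\log(1+n/k)+O(k).$$
Moreover $k\log(1+n/k)+\log^*n\le\delta\epsilon n/4+O(k)$. Since $(1-\delta/4)\epsilon n\ge(1+\delta/2)(k\log k+\tau)$, inequality (1) follows. ∎

We prove (b) in Section III-C, after a simpler argument that gives the order of magnitude.

### A. A machine with secret permutations

Let $w=2^r$ and $m=2^s$. A *table* $\Pi$ consists of permutations $\Pi_{j,a}$ of $\{0,1\}^r$, for layers $1\le j\le c$ and labels $0\le a<m$. We identify each with its $w\times w$ matrix. The source $Q_\Pi$ repeats the following block.

1. Emit $r$ fair bits and store them as a register $z$.
2. For $j=1,\dots,c$, emit $s$ fair bits, read them as a label $a_j$, and replace $z$ by its image under $\Pi_{j,a_j}$.
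3. Emit the $r$ bits of $z$.

Step 1 needs $w-1$ states and each layer needs $(m-1)w$. Step 3 needs $2w-2$, since only the bits still to be emitted are stored. So $Q_\Pi$ is an FSM source with fewer than $(c(m-1)+3)w$ states. A block has length $b=2r+cs$, and the source saves at least $r\lfloor n/b\rfloor$ bits on every $x^n$ that it can produce.

Take two tables $\Pi,\Pi'$. On one block, $\sum Q_\Pi Q_{\Pi'}/U$ is the number of initial registers that the two tables send to the same final register, averaged over the labels. This is the trace of the average of
$$\Pi_{c,a_c}\cdots\Pi_{1,a_1}\,(\Pi'_{c,a_c}\cdots\Pi'_{1,a_1})^{\mathsf T}.$$
Define
$$F_0=I-J,\qquad F_j=\frac1m\sum_a\Pi_{j,a}F_{j-1}\Pi_{j,a}'^{\mathsf T}.\tag{3}$$
Permutations fix $J$, so that trace equals $1+\operatorname{tr}F_c$, a number in $[0,w]$. Each $F_j$ lies in the space $V$ of matrices with zero row and column sums. Blocks are independent given the table. For a random table we therefore have
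$$Z(Nb)=\mathbb E\,(1+\operatorname{tr}F_c)^N,\tag{4}$$
where $\Pi$ and $\Pi'$ are independent copies.

We need one result on random permutations.

**Fact 4** (Bordenave and Collins [22]). Fix $d\ge2$, and let $\Pi_1,\dots,\Pi_d$ be independent uniform $w\times w$ permutation matrices. Restrict the map $X\mapsto\sum_a(\Pi_aX\Pi_a^{\mathsf T}+\Pi_a^{\mathsf T}X\Pi_a)$ to matrices orthogonal to $I$ and $J$. Its operator norm converges in probability to $2\sqrt{2d-1}$ as $w\to\infty$.

### B. The order of magnitude

**Proposition 5.** For each $\epsilon<1/10$ there is $\kappa>0$ such that $\mathcal F_k$ hides rate $\epsilon$ at all lengths $(\log k/\epsilon)^2\le n\le\kappa k\log k$.

*Proof.* Take $\delta$ small and $s$ large, and put
$$c=\Big\lceil\frac{4(2+\delta)r}{(1-\delta)(s-10)}\Big\rceil.$$
Then $r/b$ tends to a limit as close to $1/10$ as we please, so we may assume that the limit exceeds $\epsilon$. Let $r$ be the largest integer with $(cm+3)w\le k$. Then $cw=\Theta(k)$, and every $Q_\Pi$ is $\epsilon$-anomalous at the stated lengths.

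Put $\lambda=(2/\sqrt m)^{1/2}$. By Fact 4 with $d=m/2$, there are permutations $\Gamma_0,\dots,\Gamma_{m-1}$, closed under inverses, such that $\mathcal S X=m^{-1}\sum_a\Gamma_aX\Gamma_a^{\mathsf T}$ has norm at most $\lambda^2$ on the matrices orthogonal to $I$ and $J$. Fix them. Let $\Pi_{j,a}=\Sigma_j\Gamma_a$, where the $\Sigma_j$ are independent uniform permutations. Then $F_j=\mathcal T_j\mathcal SF_{j-1}$, where $\mathcal T_jX=\Sigma_jX\Sigma_j'^{\mathsf T}$ is an isometry of $V$.

Let $E=(I-J)/\sqrt{w-1}$. Let $\mathcal D$ fix $E$ and multiply its orthogonal complement in $V$ by $\lambda$. Then $\mathcal S=\mathcal D\mathcal S'\mathcal D$ on $V$, with $\|\mathcal S'\|_{\rm op}\le1$. Hence
$$|\operatorname{tr}F_c|\le w\prod_j\|\mathcal D\mathcal T_j\mathcal D\|_{\rm op},$$
and each factor is at most one.

Call layer $j$ *bad* if $\Sigma_j$ and $\Sigma'_j$ agree at more than $\lambda w$ points. Layers are bad independently, each with probability at most $1/\lceil\lambda w\rceil!\le w^{-\lambda w/2}$. For any other layer,
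$$|\langle E,\mathcal T_jE\rangle|=\frac{|\operatorname{tr}(\Sigma_j\Sigma_j'^{\mathsf T})-1|}{w-1}\le\lambda,$$
so $\|\mathcal D\mathcal T_j\mathcal D\|_{\rm op}\le\lambda+2\lambda+\lambda^2\le4\lambda=2^{-(s-10)/4}$.

If at most $\delta c$ layers are bad, it follows that $|\operatorname{tr}F_c|\le w^{-1-\delta}$. With $N=\lfloor\delta c\lambda w/4\rfloor$, equation (4) gives
$$Z(Nb)\le(1+w^{-1-\delta})^N+w^N\,2^c\,w^{-\delta c\lambda w/2}\longrightarrow1.$$
Finally, $Nb=\Theta(k\log k)$. ∎

### C. The exact constant

The preceding construction loses a constant factor, because most of its states only implement the public permutations $\Gamma_a$. To reach constant one, almost every state must carry $\log k$ secret bits. We now take $m=4$ and $\Pi_{j,0}=I$, and keep the other three permutations secret. A layer then has $3w$ states and about $3w\log w$ secret bits.

Call a triple $(\Pi_1,\Pi_2,\Pi_3)$ *expanding* if
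$$\sum_{a=1}^3\|\Pi_aX\Pi_a^{\mathsf T}-X\|^2\ge\tfrac32\|X\|^2\quad\text{whenever }X\perp I,J.\tag{5}$$
Since $6-2\sqrt5>3/2$, Fact 4 shows that at least half of all triples are expanding when $w$ is large.

The next lemma says that a layer which nearly preserves the norm in (3) is nearly determined. Its first step, that an approximate intertwiner of an expander is close to a multiple of an isometry, is an idea also used by Pisier [23].

**Lemma 6.** Let $(\Pi_a)$ be expanding, let $F\in V$ be nonzero, and let $0\le\eta\le1$. At most $8^ww^{400\eta w}$ triples of permutations $(\Pi_a')$ satisfy
$$\Big\|\tfrac14\Big(F+\sum_{a=1}^3\Pi_aF\Pi_a'^{\mathsf T}\Big)\Big\|^2\ge(1-\eta)\|F\|^2.\tag{6}$$

*Proof.* Normalize $\|F\|=1$. For four unit vectors, one minus the squared norm of their mean equals $1/16$ times the sum of their six squared distances. So (6) implies
$$\sum_a\|\Pi_aF\Pi_a'^{\mathsf T}-F\|^2\le16\eta.\tag{7}$$
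We may assume that some triple satisfies (6).

*The singular values of $F$ are nearly equal.* The Araki–Yamagami inequality [24] states that
$$\|(AA^{\mathsf T})^{1/2}-(BB^{\mathsf T})^{1/2}\|\le\sqrt2\,\|A-B\|$$
for all square matrices $A,B$. With $X=(FF^{\mathsf T})^{1/2}$, it turns (7) into $\sum_a\|\Pi_aX\Pi_a^{\mathsf T}-X\|^2\le32\eta$.

We have $X\mathbf 1=0$. With $\sigma=\operatorname{tr}X/(w-1)$, the matrix $X-\sigma(I-J)$ is therefore orthogonal to $I$ and $J$. By (5),
$$\Delta^2:=\|X-\sigma(I-J)\|^2=1-\sigma^2(w-1)\le\tfrac{64}{3}\eta.\tag{8}$$
The matrix $Y=(F^{\mathsf T}F)^{1/2}$ has the same trace and norm as $X$, and $Y\mathbf 1=0$. Hence $\|Y-\sigma(I-J)\|=\Delta$ as well.

*Any two solutions are close.* Let $(\Pi_a')$ and $(\Pi_a'')$ both satisfy (6), and let them differ at $d$ of their $3w$ values. Put $D_a=(\Pi'_a-\Pi''_a)^{\mathsf T}$. Then $JD_a=0$, $\|D_a\|_{\rm op}\le2$, and $\sum_a\|D_a\|^2=2d$. Consequently
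$$\sigma\|D_a\|\le\|YD_a\|+2\Delta=\|FD_a\|+2\Delta.$$
By (7) for the two triples, $\sum_a\|FD_a\|^2\le64\eta$. Taking the Euclidean norm over $a$ gives
$$\sigma\sqrt{2d}\le8\sqrt\eta+2\sqrt3\,\Delta\le24\sqrt\eta.$$
If $\eta\le3/400$, then (8) gives $\sigma^2w\ge0.84$, so $d\le400\eta w$. If $\eta>3/400$, the same bound follows from $d\le3w$.

Fix one solution. Any other is determined by the set of places where it differs, for which there are at most $8^w$ choices, and by its values there. ∎

*Proof of Theorem 3(b).* Take
$$r=\lfloor\log k-2\log\log k\rfloor,\qquad c=\lfloor r/(2\epsilon)\rfloor-r-1.$$
Then $c\ge1200r$, and the block length $b=2r+2c$ lies between $r/\epsilon-4$ and $r/\epsilon-2$. In particular $r/b\ge\epsilon+2\epsilon^2/r$, so $r\lfloor n/b\rfloor\ge\epsilon n$ for all $n\ge(\log k/\epsilon)^2$. Choose the layers independently and uniformly among expanding triples.

*Step 1: slow decay is unlikely.* Let $\eta_j=1-\|F_j\|^2/\|F_{j-1}\|^2$, with $\eta_j=1$ if $F_{j-1}=0$, and let $S=\sum_j\eta_j$. Since $\|F_0\|^2\le w$,
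$$|\operatorname{tr}F_c|\le\sqrt w\,\|F_c\|\le we^{-S/2}.\tag{9}$$
Condition on $\Pi$ and on the first $j-1$ layers of $\Pi'$. There are at least $\frac12(w/e)^{3w}$ expanding triples, so Lemma 6 gives
$$\Pr(\eta_j\le\eta)\le2^{\,8w-3wr+400\eta wr}.$$
The integers $\lceil w\eta_j\rceil$ form one of at most $(w+1)^c\le2^{2rc}$ sequences. If $S\le t$, their sum is at most $wt+c$. A union bound, together with $402r\le w$, yields
$$\log\Pr(S\le t)\le-3cw(r-3)+400wrt.\tag{10}$$

*Step 2: the second moment.* Put $N_1=\lfloor3cw(r-5)/(r+1)\rfloor$, so that $2cw\le N_1\le3cw$. We split the expectation (4) for $N=N_1$ according to $S$.

If $S\ge6r$, then (9) gives $|\operatorname{tr}F_c|\le w^{-3}$. This event contributes at most $(1+w^{-3})^{N_1}$.

If $t\le S<t+1$ for an integer $0\le t<6r$, then
$$\log(1+\operatorname{tr}F_c)\le1+[r-t/2]^+\le r+1-t/6.$$
By (10), the logarithm of the contribution of this event is at most
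$$N_1\Big(r+1-\frac t6\Big)-3cw(r-3)+400wr(t+1)\le-6cw+400wr+tw\Big(400r-\frac c3\Big)\le-5cw.$$
Thus $Z(N_1b)\le1+O(c/w^2)$. Since $Z$ is nondecreasing and $0\le1+\operatorname{tr}F_c\le w$, for every $N$ we obtain
$$\log Z(Nb)\le O(c/w^2)+r\,[N-N_1]^+.\tag{11}$$

*Step 3: using all $k$ states.* One machine has fewer than $3(c+1)w=\Theta(k/\log k)$ states. Take
$$G=\Big\lfloor\frac{k}{3(c+1)w}\Big\rfloor=\Theta(\log k)$$
machines with independent tables, and let them emit one block each in rotation. The result belongs to $\mathcal F_k$ and still saves $r$ bits per block. Also $GN_1r=(1-o(1))k\log k$.

Over complete rotations the second moments of the $G$ machines multiply. Applying (11) with $N=\lceil n/(Gb)\rceil$ gives, uniformly in $n$,
$$\log Z(n)\le o(1)+\big[(1+o(1))\epsilon n-(1-o(1))k\log k\big]^+.\tag{12}$$
Under the hypothesis of (b), the bracket is at most
$$\big[(1-\delta/2)\tau-(\delta/2)k\log k\big]^+.\tag{13}$$
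Whether or not this is zero, $2^{-\tau}(Z(n)-1)\to0$. Now (2) completes the proof. ∎

Every code defines a test. So below length $(1-\delta)k\log k/\epsilon$, no code saves $t$ bits on these sources with probability above $2^{-t}+o(1)$, even a code designed for this particular prior. A receiver who knows the table saves nearly $k\log k$ bits on the same data. Just beyond that length, Rissanen's general-purpose code detects them all.

### D. Atypical subsequences

Consider a record of $T$ fair bits in which one window of length $n\le T$, at an unknown position, may have been replaced by the output of an $\epsilon$-anomalous source in $\mathcal F_k$.

**Corollary 7.** Fix $\epsilon$ and $\delta$ as in Theorem 3.

(a) Test every window by (1), with $C_F$ and $\tau=\log T+\log k$. If no window was replaced, the probability of any alarm is at most $1/k$. If $\epsilon n\ge(1+\delta)(k\log k+\log T)$, the replaced window is flagged with probability at least $0.9$.

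(b) If $\epsilon n\le(1-\delta)(k\log k+\log T)$ and $n\ge(\log k/\epsilon)^2$, there is a prior on the source and position under which the record is within total variation $o(1)$ of $T$ fair bits.

*Proof.* Part (a) follows from Theorem 3(a), with $\delta/2$ in place of $\delta$, and a union bound over starting points.

For (b), use the prior of Theorem 3(b), and choose the position uniformly among $\lfloor T/n\rfloor$ disjoint windows. The second moment for the whole record is $1+(Z(n)-1)/\lfloor T/n\rfloor$. Apply (12) and (13) with $\tau=\log T$. If (13) is zero, then $Z(n)\to1$. Otherwise $\log T\ge(\delta/2)k\log k$, so $n=O(\log T)$ and $Z(n)/\lfloor T/n\rfloor=O(T^{-\delta/2}\log T)\to0$. ∎

### E. Other typical laws

Fair bits are not essential, if we accept a constant factor.

**Proposition 8.** Let $P$ be iid with $P(1)=p=1-q$, and let $0<\epsilon\le pq/3000$. Then Theorem 3(a) holds unchanged, and $\mathcal F_k$ hides rate $\epsilon$ at length $n=2\lfloor k\log k/(8\epsilon)\rfloor$.

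*Proof.* The proof of Theorem 3(a) did not use $P$. For the second claim we use von Neumann's pairing of bits.

Take the prior of Theorem 3(b) with $\lfloor k/3\rfloor$ states and rate $\epsilon'=1.1\epsilon/(pq)$. Replace each state, which emits 1 with probability $\theta$, by three states that emit the pairs $11,00,10,01$ with probabilities $p^2,\ q^2,\ 2pq\theta,\ 2pq(1-\theta)$. After an equal pair the source returns to the same state. After an unequal pair it moves as the original source would on the first bit of that pair. Call these first bits *embedded*.

The positions and values of the equal pairs have the same law as under $P$, and they are independent of the embedded stream. Under $P$ the embedded bits are fair. So the savings relative to $P$ equal the original source's savings on the embedded bits.

With probability $1-o(1)$, the number $n'$ of embedded bits lies between $0.95pqn$ and $1.05pqn$. Then $\epsilon n\le\epsilon'n'\le0.3k\log k$. The first inequality makes the sources $\epsilon$-anomalous. The second, with (12), makes the embedded bits $o(1)$-close to fair. ∎

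## IV. Hidden Markov Sources

A hidden Markov source has order $k^2$ parameters. One might expect a critical length near $k^2/\epsilon$, or near $k$ if testing enjoyed its usual advantage. For fixed small $\epsilon$, neither is correct.

**Theorem 9.** Fix $0<\epsilon\le1/8$.

(a) If $n\ge\max\{k^{2-\epsilon/60},\,7\tau/\epsilon\}$, then every $x^n$ on which some source in $\mathcal M_k$ saves $\epsilon n$ bits is atypical for $C_M$.

(b) $\mathcal M_k$ hides rate $\epsilon$ at all lengths $(\log k/\epsilon)^2\le n\le k^{2-14\epsilon}$.

### A. Hiding with a larger table

A hidden Markov source can choose its next word before emitting it. It can therefore consult a table indexed by two words while storing only one. We combine this with simple tabulation hashing [25].

*Proof of Theorem 9(b).* Let $s$ be the largest integer for which $s+r+4\le\log k$, where $r=\lceil7\epsilon s\rceil$. Then $s\ge(1-7\epsilon)\log k-6$. Put $W=4^s$. Choose three independent uniformly random functions $h_1,h_2,h_3$ from pairs of $s$-bit words to $\{0,1\}^r$.

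A block consists of three pairs $(v_j,v_j')$ of fair $s$-bit words, followed by the bitwise sum
$$h_1(v_1,v_1')\oplus h_2(v_2,v_2')\oplus h_3(v_3,v_3').$$
To generate it, the source stores the partial sum and records $v_j$ as it is emitted. On the last bit of $v_j$, it draws $v_j'$, updates the sum, and forgets $v_j$. It then emits $v_j'$, storing only the part that remains. This takes fewer than $3\cdot2^{s+r}$ states per pair and $2^{r+1}$ for the final sum, hence at most $k$ in all.

Each block saves $r$ bits, and $r/(6s+r)\ge\frac{56}{55}\epsilon$. So all these sources are $\epsilon$-anomalous at the stated lengths.

Consider $N=W/4$ blocks. Given the words, the $N$ sums are linear forms over $\mathbb F_2$ in the table entries. They are independent and uniform unless some nonempty set of blocks uses every entry an even number of times.

For a given set of $t$ blocks this requires $t$ to be even, and its arguments must match up in pairs in each of the three tables. The probability is at most $((t-1)!!\,W^{-t/2})^3\le(t/W)^{3t/2}$. The total probability of a dependence is therefore at most
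$$\sum_{t=2}^N\Big(\frac{eN}t\Big)^t\Big(\frac tW\Big)^{3t/2}\le\sum_{t\ge2}\Big(\frac e4\Big)^t\frac tW=O(1/W).$$
Thus the first $N$ blocks are within total variation $O(1/W)$ of fair bits. Their length is at least $6sW/4$, which exceeds $k^{2-14\epsilon}$. ∎

### B. Atypical encoding

The other direction requires a code that does not pay for all $k^2$ parameters.

**Theorem 10.** Fix $0<\gamma\le1/50$. For all sufficiently large $k$ and every $n$,
$$R_k(n)\le42\gamma n+4k^{2-\gamma}\log k.$$

Large transition probabilities are few, so they can be listed. A transition of small probability nearly erases the state. If it is close in time to other such transitions on both sides, it can be replaced by a low-rank approximation, in the spirit of Frieze and Kannan [26]. Otherwise we pay for a reset, and this cannot happen often.

*Proof.* Put $B=k^\gamma$, $\ell=\lfloor\frac1{20}\log k\rfloor$ and $u=\mathbf 1^{\mathsf T}/k$, so that $J=\mathbf 1u$.

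Write $M_a=H_a+L_a$, where $H_a$ keeps the *heavy* entries, those larger than $B/k$, and $L_a$ keeps the *light* ones. Then $L_a\le BJ$ entrywise, and $H_0,H_1$ together have at most $k^2/B$ nonzero entries. For a word $v$, let $H_v$ be the corresponding product, with $H_v=I$ for the empty word. For a word $v$ followed by a bit $a$, let $K_{va}=H_vL_a$.

*Step 1: cutting the sequence.* Use $\mu\le ku$ and expand $\prod_t(H_{x_t}+L_{x_t})$. Each term is indexed by the set of times at which the light factor is chosen. Adjoin the times $0$ and $n+1$. Call the gap between two consecutive times *long* if they differ by more than $\ell$, and call a light time a *break* if it borders a long gap. There are at most $n/\ell$ long gaps, hence at most $2n/\ell$ breaks.

Deleting the breaks cuts $x^n$ into pieces, some possibly empty. Each piece is either a single long gap or has no long gap. At every break, bound the light factor by $B\mathbf 1u$. The term then factors over the pieces, and we obtain
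$$Q(x^n)\le k\sum_{\mathcal B\subseteq\{1,\dots,n\},\ |\mathcal B|\le2n/\ell}B^{|\mathcal B|}\prod_{\text{pieces }y}\big(f(y)+g(y)\big).\tag{14}$$
Here $\mathcal B$ is the set of breaks, and
$$f(y)=uH_y\mathbf 1,\qquad g(y)=\sum uK_{v_1}\cdots K_{v_p}(H_vJ)\mathbf 1.$$
The sum in $g$ is over all parsings $y=v_1\cdots v_pv$ with $p\ge0$, $1\le|v_i|\le\ell$ and $|v|<\ell$.

*Step 2: covering $f$.* Round every heavy entry up to an integer power of $2^\gamma$. This gives a function $\hat f\ge f$ with
$$\sum_{|y|=j}\hat f(y)\le2^{\gamma j}.$$
Each heavy entry has fewer than $k^3$ choices of position and rounded value. So at most $2^{3k^{2-\gamma}\log k}$ functions $\hat f$ arise.

*Step 3: covering $g$.* The function $g$ involves fewer than $2^{\ell+2}$ matrices, namely the $K_v$ with $1\le|v|\le\ell$ and the $H_vJ$ with $|v|<\ell$. Each such matrix $K$ has entries in $[0,B/k]$ and row sums at most one, so $\|K\|^2\le B$.

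Put $\theta=4^{-\ell}$ and $\rho=\theta^4/(4B^2)$. At most $16B/\rho^2$ singular values of $K$ exceed $\rho/4$. Keep those terms of its singular value decomposition, and round their factors to multiples of $k^{-3}$. This describes $K$ to within $\rho/2$ in operator norm, using $O(kB\rho^{-2}\log k)$ bits. For all the matrices together the cost is
$$O(k^{1.85+5\gamma}\log k)=o(k^{2-\gamma})$$
bits. Choose one source for each description that occurs, and mark its matrices with a tilde. Every source with that description has $\|K-\tilde K\|_{\rm op}\le\rho$ for each of these matrices.

We now turn this additive error into a multiplicative one. In a term of $g$, first increase each factor $K$ to $K+\theta J$. Then change these factors one at a time to $\tilde K+\theta J$.

All the factors now have entries in $[\theta/k,2B/k]$. So the row vector $\alpha$ to the left of the factor being changed has entries within a ratio $2B/\theta$ of one another. The same is true of the column vector $\beta$ to its right. Therefore
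$$|\alpha(K-\tilde K)\beta|\le\rho k(2B/\theta)^2\min\alpha\,\min\beta,\qquad\alpha(\tilde K+\theta J)\beta\ge\theta k\min\alpha\,\min\beta.$$
The term before each change is thus at most $1+\theta$ times the term after it. Hence $g\le\hat g$, where
$$\hat g(y)=(1+\theta)^{|y|+1}\sum u(\tilde K_{v_1}+\theta J)\cdots(\tilde K_{v_p}+\theta J)(\tilde H_vJ+\theta J)\mathbf 1$$
depends only on the description.

The row sums of $\sum_v\tilde K_v$ are at most one, because they are probabilities that a light transition occurs within $\ell$ steps. The row sums of $\sum_{|v|<\ell}\tilde H_vJ$ are at most $\ell$. Summing over $0\le p\le j$ gives
$$\sum_{|y|=j}\hat g(y)\le(1+\theta)^{j+1}(j+1)(1+2^{1-\ell})^j(\ell+1)\le(\ell^2-1)2^{\gamma j}$$
for every $j\ge0$, once $k$ is large.

*Step 4: summing.* In (14), replace $f,g$ by $\hat f,\hat g$, and bound the maximum over $Q$ by the sum over the possible pairs $(\hat f,\hat g)$. For one pair and one set $\mathcal B$, summing over $x^n$ gives at most
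$$k\,(2B)^{|\mathcal B|}\,\ell^{2|\mathcal B|+2}\,2^{\gamma n}.$$
There are at most $(e\ell/2)^{2n/\ell}$ sets $\mathcal B$. Hence
$$R_k(n)\le4k^{2-\gamma}\log k+\gamma n+\frac{2n}{\ell}\big(\gamma\log k+3\log\ell+2\big).$$
The last term is $(40\gamma+o(1))n$. ∎

*Proof of Theorem 9(a).* Apply Theorem 10 with $\gamma=\epsilon/50$. If some source saves $\epsilon n$ bits on $x^n$, then
$$C_M(x^n)\le n-0.16\epsilon n+4k^{2-\epsilon/50}\log k+\log^*k.$$
By hypothesis, $\tau\le\epsilon n/7$. The remaining terms, including $\log^*n$, are $o(n)$ because $n\ge k^{2-\epsilon/60}$. Since $1/7<0.16$, inequality (1) holds. ∎

The two halves also determine the order of the redundancy below the parameter count.

**Corollary 11.** Fix $0<\beta\le1$ and let $n=\lfloor k^{2-\beta}\rfloor$. The minimax redundancy of $\mathcal M_k$ per symbol, in expectation or for individual sequences, lies between $\beta/14-o(1)$ and $100\beta$.

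*Proof.* Use the prior of Theorem 9(b) with $\epsilon=\beta/14$. Each of its sources has entropy at most $(1-\epsilon)n$. Their average is $o(1)$-close to $U$, so it has entropy $n-o(n)$. The difference is a mutual information, which bounds the expected redundancy from below.

Both redundancies are at most $R_k(n)$. For $\beta\le1/100$, apply Theorem 10 with $\gamma=2\beta$. For larger $\beta$, use $R_k(n)\le n$. ∎

## V. Conclusion

For unknown finite state machines with a small entropy deficit, the converse suggested in [1] is true in the minimax sense. The bits that atypicality spends on the model, the header and the location must be paid by every detector. For hidden Markov sources, detection and compression again have critical lengths of the same form, $k^{2-\Theta(\epsilon)}$.

Several questions remain. We obtain the exact constant only for $\epsilon\le1/2500$, and the order only for $\epsilon<1/10$. Some restriction is necessary, since at $\epsilon=1$ the output is eventually periodic and $O(k+\tau)$ bits suffice. The constants in the two exponents of Theorem 9 do not match. Finally, both optimal codes search over exponentially many models. We have not shown that context tree weighting, or any other efficient code, attains these lengths, and [16], [17] give reason to expect a computational gap.
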